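\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HSI}{\textsf{HSI}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Multiplicatively idempotent HSI algebras]{A short proof that there are no multiplicatively idempotent Gurevi\v{c} algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An HSI algebra is a model of Tarski's High School Identities for addition, multiplication and exponentiation. Alsulami, Jackson and Kinyon proved that an HSI algebra with idempotent multiplication satisfies every equation true of the positive integers. Their proof combines a case analysis of coefficients with a difficult algebraic independence theorem of Wilkie.

We give a short proof of the full result. The case analysis is replaced by one observation on Newton polytopes: modulo $x^2\approx x$, taking absolute values of coefficients preserves products of polynomials. The independence theorem is proved directly, in a little over a page.
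\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write ${\bf N}=\langle\mathbb{N};+,\cdot,\uparrow,1\rangle$ for the positive integers, where $x\uparrow y$ means $x^y$. The \emph{High School Identities} are the following eleven laws of ${\bf N}$:
\[
\HSI\left\{\begin{array}{lll}
x+y\approx y+x, & x+(y+z)\approx(x+y)+z, & x(y+z)\approx xy+xz,\\
xy\approx yx, & x(yz)\approx(xy)z, & x\cdot1\approx x,\\
x^{y+z}\approx x^yx^z, & (xy)^z\approx x^zy^z, & (x^y)^z\approx x^{yz},\\
1^x\approx1, & x^1\approx x. &
\end{array}\right.
\]
Their models are the \emph{HSI algebras}. The first two rows are the commutative semiring laws, and are denoted by $\overline{\HSI}$.

Answering a question of Tarski, Wilkie~\cite{wil} found a law of ${\bf N}$ that does not follow from $\HSI$, and Gurevi\v{c}~\cite{gur} went on to prove that the laws of ${\bf N}$ have no finite basis. An HSI algebra in which some law of ${\bf N}$ fails is known as a \emph{Gurevi\v{c} algebra}. Burris and Yeats~\cite{buryea} gave one with $12$ elements, while Asatryan~\cite{asa} showed that none has $2$ elements. Recently, Alsulami, Jackson and Kinyon obtained the following much more general result, which covers all Brouwerian lattices and is the main step in their proof that no Gurevi\v{c} algebra has $3$ elements.

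\begin{thm}[{\cite[Theorem~1.1]{AJK}}]\label{thm:main}
Every equation valid in ${\bf N}$ is derivable from $\HSI\cup\{x^2\approx x\}$.
\end{thm}

The weakness of $\HSI$ is that it cannot express a factorisation such as $1+x^3=(1+x)(1-x+x^2)$. The idea of~\cite{AJK}, which we keep, is that in the presence of $x^2\approx x$ one may change every minus sign in such a factorisation to a plus. In~\cite{AJK} this is justified by a chain of lemmas about the variables occurring in monomials, ending in a case analysis that uses the positivity of the factors. The theorem then follows from a refinement of Wilkie's completeness theorem, whose hard part, an algebraic independence result, is quoted from~\cite{wil}.

We simplify both steps. The change of signs turns out to be legitimate for \emph{every} product of nonzero integer polynomials, and in this generality it has a proof without cases. The independence result follows from a short calculation with differential forms. Apart from textbook facts, we quote only Hardy's classical theorem that a logarithmico-exponential function is eventually of constant sign.

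\subsection{Structure of paper}
Section~\ref{sec:normal} presents Wilkie's normal forms as the elements of an algebra, which removes the need for an expanded signature or a fixed enumeration of polynomials. Section~\ref{sec:idempotent} contains the lemma on signs and the proof of Theorem~\ref{thm:main}. A reader who accepts Wilkie's independence theorem, as is done in~\cite{AJK}, needs only these two sections. Section~\ref{sec:independence} proves that theorem.

\section{An algebra of normal forms}\label{sec:normal}

The normal form in this section is due to Wilkie~\cite[\S2]{wil}; see also~\cite[\S2]{AJK}. In one variable, the exponentiation of polynomials used below is written out by Mayeux and Szumowicz~\cite[\S3]{mayszu}.

Polynomials have integer coefficients unless stated otherwise. A \emph{monomial} is a possibly empty product of variables. A polynomial is \emph{positive} if it takes positive values at all positive real arguments, and \emph{strictly positive} if it is a nonempty sum of monomials, with repetitions allowed. Strictly positive polynomials can be evaluated in any model of $\overline{\HSI}$, and evaluation preserves sums and products.

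Fix $n\geq1$. We build a set $V$ of variables in countably many stages, starting from $y_1,\dots,y_n$. The variables added later are called \emph{$x$-variables}, and a \emph{base} is a positive polynomial that is irreducible over $\mathbb{Z}$ and is not an $x$-variable. In particular, the prime numbers and the $y_i$ are bases. At each stage, for every base $p$ and every monomial $m\neq1$ in the variables obtained so far, we add a variable $x_{p,m}$ if it is not yet present.

The variable $x_{p,m}$ is a name for $p^m$. Precisely, we define a ring homomorphism $f\mapsto\bar f$ from $\mathbb{Z}[V]$ to the real analytic functions on $(0,\infty)^n$ by recursion on the stages: $\bar y_i$ is the $i$th coordinate function, and
\[
\bar x_{p,m}:=\bar p^{\,\bar m}.
\]
This makes sense because $p$ is positive. The following theorem is proved in Section~\ref{sec:independence}.

\begin{thm}[Wilkie]\label{thm:independence}
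If $f\in\mathbb{Z}[V]$ and $\bar f$ vanishes on $\mathbb{N}^n$, then $f=0$.
\end{thm}

Let $\mathcal{P}$ and $\mathcal{P}^+$ be the sets of positive and of strictly positive members of $\mathbb{Z}[V]$. A factor of a positive polynomial has no zero on the connected positive orthant, so it is positive up to sign. Hence every member of $\mathcal{P}$ is uniquely a product of bases and $x$-variables. For each monomial $m\neq1$ there is therefore a unique monoid homomorphism $f\mapsto f\uparrow m$ from $\mathcal{P}$ to the monomials such that
\[
p\uparrow m=x_{p,m}\qquad\text{and}\qquad x_{p,m'}\uparrow m=x_{p,m'm}
\]
for all bases $p$ and monomials $m'\neq1$. Put $f\uparrow1:=f$, and for a sum of monomials put
\[
f\uparrow(m_1+\dots+m_k):=(f\uparrow m_1)\cdots(f\uparrow m_k).
\]
This defines an algebra ${\bf W}=\langle\mathcal{P}^+;+,\cdot,\uparrow,1\rangle$. The \emph{normal form} of an $n$-variable term $t$ is its value $\rho_t:=t^{\bf W}(y_1,\dots,y_n)$.

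\begin{lem}\label{lem:hom}
Let ${\bf A}$ be an HSI algebra, and let $\phi\colon\mathcal{P}\to A$ be a homomorphism of multiplicative monoids that is additive on $\mathcal{P}^+$ and satisfies $\phi(x_{p,m})=\phi(p)^{\phi(m)}$ for every $x$-variable. Then $\phi(\rho_t)=t^{\bf A}(\phi(y_1),\dots,\phi(y_n))$ for every $n$-variable term $t$.
\end{lem}

\begin{proof}
It suffices to show that $\phi$ preserves $\uparrow$. By the law $x^{y+z}\approx x^yx^z$, we need only check that $\phi(f\uparrow m)=\phi(f)^{\phi(m)}$ for $f\in\mathcal{P}$ and a monomial $m$. For $m=1$ this is the law $x^1\approx x$. For $m\neq1$, the laws $1^x\approx1$ and $(xy)^z\approx x^zy^z$ show that both sides are monoid homomorphisms in $f$. They agree on bases by hypothesis, and on $x$-variables by the law $(x^y)^z\approx x^{yz}$.
\end{proof}

\begin{cor}\label{cor:same}
If ${\bf N}\models s\approx t$, then $\rho_s=\rho_t$.
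\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:hom} to $f\mapsto\bar f$, with ${\bf A}$ the algebra of positive functions on $(0,\infty)^n$. It shows that $\bar\rho_s$ and $\bar\rho_t$ are the functions defined by $s$ and $t$. These agree on $\mathbb{N}^n$, so $\rho_s-\rho_t=0$ by Theorem~\ref{thm:independence}.
\end{proof}

\section{Idempotent HSI algebras}\label{sec:idempotent}

By Birkhoff's completeness theorem for equational logic, Theorem~\ref{thm:main} is equivalent to the following.

\begin{thm}\label{thm:models}
An HSI algebra that satisfies $x^2\approx x$ satisfies every law of ${\bf N}$.
\end{thm}

We need one lemma. For a nonzero polynomial $f=\sum_m f_m m$, where $m$ ranges over monomials and $f_m\in\mathbb{Z}$, let $|f|$ be the strictly positive polynomial $\sum_m|f_m|\,m$. Parity and the law $2\approx4$ are used below as in~\cite{AJK}. The fact that no cancellation occurs at a vertex is familiar from Ostrowski's theorem on the Newton polytope of a product~\cite{ost}.

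\begin{lem}\label{lem:abs}
For all nonzero polynomials $f$ and $g$,
\[
\overline{\HSI}\cup\{x\cdot x\approx x\}\vdash |f|\,|g|\approx|fg|.
\]
\end{lem}

\begin{proof}
The coefficients of a monomial $m$ in $|f|\,|g|$ and in $|fg|$ are
\[
\sum_{ab=m}|f_ag_b|\qquad\text{and}\qquad\Bigl|\sum_{ab=m}f_ag_b\Bigr|.
\]
Call $m$ \emph{repeated} if these sums have at least two nonzero terms. The first coefficient exceeds the second by a nonnegative even integer, which is $0$ unless $m$ is repeated. It therefore suffices to derive $|fg|+2m\approx|fg|$ for each repeated $m$.

Identify monomials with their exponent vectors, and let $\Delta$ be the convex hull of the products $ab$ with $f_ag_b\neq0$. A repeated monomial $m=ab=a'b'$, with $a\neq a'$, is the midpoint of the points $ab'$ and $a'b\neq m$ of $\Delta$, so it is not a vertex. Consequently every vertex of $\Delta$ appears in $|fg|$.

Now let $m$ be repeated. As an integer point of $\Delta$, it is a convex combination of vertices with rational weights. Clearing denominators gives $m^k=v_1\cdots v_k$ for some vertices $v_1,\dots,v_k$. These are not all equal, since $m$ is not a vertex, so they can be ordered in at least two ways. Thus $m^k$ has coefficient at least $2$ in $|fg|^k$. The laws $x^k\approx x$ and $2\approx2\cdot2\approx4$ now give
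\[
|fg|+2m\approx|fg|^k+2m^k\approx|fg|^k\approx|fg|.\qedhere
\]
\end{proof}

For example, if $f=1+x$ and $g=1-x+x^2$, then $|f|\,|g|=(1+x^3)+2x+2x^2$. The last two terms are absorbed because the cubes of $x$ and $x^2$ both have coefficient $3$ in $(1+x^3)^3$.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let ${\bf A}$ be an HSI algebra satisfying $x^2\approx x$, let $s\approx t$ be an $n$-variable law of ${\bf N}$, and let $a_1,\dots,a_n\in A$. Define an assignment $\alpha\colon V\to A$ by recursion on the stages:
\[
\alpha(y_i):=a_i,\qquad \alpha(x_{p,m}):=\bigl(|p|(\alpha)\bigr)^{m(\alpha)},
\]
where $h(\alpha)$ is the value at $\alpha$ of a strictly positive polynomial $h$. For $f\in\mathcal{P}$ put $\phi(f):=|f|(\alpha)$. Then $\phi$ is a monoid homomorphism by Lemma~\ref{lem:abs}. It is additive on $\mathcal{P}^+$, where $|f|=f$, and $\phi(x_{p,m})=\phi(p)^{\phi(m)}$ by construction. Lemma~\ref{lem:hom} and Corollary~\ref{cor:same} yield
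\[
s^{\bf A}(a_1,\dots,a_n)=\phi(\rho_s)=\phi(\rho_t)=t^{\bf A}(a_1,\dots,a_n).\qedhere
\]
\end{proof}

\section{Wilkie's independence theorem}\label{sec:independence}

It remains to prove Theorem~\ref{thm:independence}, which corresponds to \cite[Theorem~4.4 and \S5]{wil}. We adjoin logarithms and exponentials one at a time. The methods are classical: Lemma~\ref{lem:risch} is a form of Risch's structure theorem~\cite{ris}, and its proof uses the differential forms of Ax~\cite{ax} and Rosenlicht~\cite{ros}. Only the easy case of a rational function field is needed. Bojkovi\'c and Zeki\'c~\cite{bojzek} use a similar induction for a different signature, quoting Ax's theorem for the inductive step.

For each nonconstant base $p$, take a further variable $L_p$ and put $\bar L_p:=\log\bar p$. For a prime number $p$, let $L_p$ be the real number $\log p$. By unique factorisation of integers, the $L_p$, taken over all bases $p$, are linearly independent over $\mathbb{Q}$. To each $L$-variable or $x$-variable $z$ attach the pair of real polynomials
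\[
(e,\ell):=\begin{cases}(p,\;L_p)&\text{if }z=L_p,\\ (x_{p,m},\;mL_p)&\text{if }z=x_{p,m}.\end{cases}
\]
In both cases $\bar e=\exp\bar\ell$, and one member of the pair is $z$ itself.

A \emph{tower} is a list $z_1,\dots,z_k$ of distinct such variables, with pairs $(e_j,\ell_j)$, in which the member of $(e_j,\ell_j)$ other than $z_j$ involves only $y_1,\dots,y_n,z_1,\dots,z_{j-1}$. Since $V$ was built in stages, any finitely many $L$-variables and $x$-variables lie in a tower. The $e_j$ are distinct, positive, nonconstant and irreducible over $\mathbb{Z}$. They are therefore pairwise coprime over $\mathbb{Q}$, and hence over $\mathbb{R}$.

Call the tower \emph{independent} if $\bar y_1,\dots,\bar y_n,\bar z_1,\dots,\bar z_k$ are algebraically independent over $\mathbb{R}$. In that case $f\mapsto\bar f$ gives an isomorphism from the rational function field $K=\mathbb{R}(y_1,\dots,y_n,z_1,\dots,z_k)$ onto a field $\bar K$ of quotients of analytic functions on $(0,\infty)^n$. We write $\partial_1,\dots,\partial_n$ for the partial derivatives on such quotients. A quotient annihilated by all of them is a real constant.

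\begin{lem}\label{lem:risch}
For an independent tower, $\bar K$ is closed under each $\partial_i$. Moreover, if $u,\lambda\in K$ satisfy $\bar u=\exp\bar\lambda$, then
\begin{enumerate}
\item $u$ has order $0$ at each irreducible real polynomial that divides no $e_j$;
\item $\lambda\in\mathbb{R}+\mathbb{Q}\ell_1+\dots+\mathbb{Q}\ell_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We use differential forms in the $n+k$ variables $y_i,z_j$, with coefficients in $K$. The closed form
\[
\omega_j:=\frac{de_j}{e_j}-d\ell_j
\]
involves $dz_j$ but none of $dz_{j+1},\dots,dz_k$. Hence $dy_1,\dots,dy_n,\omega_1,\dots,\omega_k$ is a $K$-basis for the $1$-forms. For $f\in K$, let $D_if$ be the coefficient of $dy_i$ in $df$ with respect to this basis. Substituting the functions $\bar z_j$ for the variables $z_j$ commutes with $d$ and sends every $\omega_j$ to $0$. So $\partial_i\bar f=\overline{D_if}\in\bar K$.

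The same substitution sends the closed form $\omega:=du/u-d\lambda$ to $0$. As it is injective on $K$, the $dy_i$-coefficients of $\omega$ vanish, and $\omega=\sum_jc_j\omega_j$ with $c_j\in K$. Applying $d$ gives $\sum_jdc_j\wedge\omega_j=0$, in which the coefficient of $dy_i\wedge\omega_j$ is $D_ic_j$. Thus $\partial_i\bar c_j=0$ for all $i$, and so $c_j\in\mathbb{R}$. The equation $\omega=\sum_jc_j\omega_j$ can now be written
\[
\sum_\pi\Bigl(\ord_\pi u-\sum_jc_j\ord_\pi e_j\Bigr)\frac{d\pi}{\pi}=dh,\qquad h:=\lambda-\sum_jc_j\ell_j,
\]
where $\pi$ runs over the irreducible real polynomials, up to scalars.

Suppose that the bracket is nonzero for some $\pi$, and let $w$ be a variable occurring in $\pi$, so that $\pi\nmid\partial\pi/\partial w$. Then $\partial h/\partial w$ has order exactly $-1$ at $\pi$. This is impossible: that order is nonnegative if $\ord_\pi h\geq0$, and equals $\ord_\pi h-1\leq-2$ otherwise. Hence every bracket vanishes, which proves (1) and shows that $h\in\mathbb{R}$. Taking $\pi$ to be a factor of $e_j$ gives $c_j=\ord_\pi u/\ord_\pi e_j\in\mathbb{Q}$ by coprimality, which proves (2).
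\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
We first show by induction that every tower is independent. This is clear for the empty tower. Let $z_1,\dots,z_k,z$ be a tower such that $z_1,\dots,z_k$ is independent, with field $K$. Suppose that $\zeta:=\bar z$ is algebraic over $\bar K$, with minimal equation
\begin{equation}\label{eq:min}
\zeta^r+a_1\zeta^{r-1}+\dots+a_r=0\qquad(a_1,\dots,a_r\in\bar K).
\end{equation}

Case 1. $z=L_p$.\\
Here $\partial_i\zeta=\partial_i\bar p/\bar p\in\bar K$. Applying $\partial_i$ to \eqref{eq:min} gives an equation over $\bar K$ of degree less than $r$, so its coefficient $r\partial_i\zeta+\partial_ia_1$ of $\zeta^{r-1}$ vanishes. Hence $r\zeta+a_1$ is constant, and $\log\bar p=\zeta\in\bar K$. By Lemma~\ref{lem:risch}(1), every irreducible real factor of $p$ divides one of $e_1,\dots,e_k$. But $p$ is nonconstant and coprime to all of these, a contradiction.

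Case 2. $z=x_{p,m}$.\\
Here $\zeta=\exp\bar\ell$ with $\ell=mL_p\in K$, so $\partial_i\zeta=b_i\zeta$ with $b_i=\partial_i\bar\ell\in\bar K$. Applying $\partial_i-rb_i$ to \eqref{eq:min} gives an equation of degree less than $r$, so its constant term $\partial_ia_r-rb_ia_r$ vanishes. Hence $a_r/\zeta^r$ is constant. As $a_r\neq0$ by minimality, we get $\exp(r\bar\ell)=\zeta^r\in\bar K$. By Lemma~\ref{lem:risch}(2),
\[
rmL_p=c_0+c_1\ell_1+\dots+c_k\ell_k\qquad(c_0\in\mathbb{R},\ c_1,\dots,c_k\in\mathbb{Q}).
\]
Regard both sides as polynomials in $V$ whose coefficients are real polynomials in the $L$-variables, and compare the coefficients of $m$. Since $m\neq1$, we find that $rL_p$ is a rational combination of those $L_q$ for which $x_{q,m}$ is among $z_1,\dots,z_k$. All such $q$ differ from $p$, contradicting the linear independence of the $L_q$.

So every tower is independent, and $\bar f=0$ implies $f=0$ for $f\in\mathbb{Z}[V]$.

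The passage from integer to real arguments is well known; compare Macintyre~\cite{mac}. Hardy's theorem~\cite[Chapter~III]{har} states that a real function built from one variable and real constants by the field operations, $\exp$ and $\log$, each step being defined for all large arguments, is eventually positive, eventually negative or eventually zero. It applies to $\bar f$ when all coordinates but one are fixed. If the resulting function vanishes on $\mathbb{N}$, then it is eventually zero, and so vanishes on $(0,\infty)$ by analyticity. Treating the coordinates in turn, we see that if $\bar f$ vanishes on $\mathbb{N}^n$ then $\bar f=0$, and therefore $f=0$.
\end{proof}

\section*{AI assistance}
This paper was written by Claude, an AI system. None of the proofs relies on machine computation.

\end{document}
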